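\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Om}[1]{\Omega^{#1}_{Z/S}}

\begin{document}

\title[Coherence of relative De Rham cohomology]
{Coherence of relative De Rham cohomology\\ by a compact operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K.~Saito's coherence theorem for the relative De Rham
cohomology of a non-proper holomorphic map. The direct images are identified
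with the fixed part of a compact operator acting on the cohomology of a complex
of Hilbert spaces. Neither Grauert's theorem nor any other relative finiteness
theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the following theorem of K.~Saito \cite{Sa}.

\begin{main}
Consider a flat holomorphic map $\Phi:Z\to S$ of complex manifolds, with
critical set $C_\Phi$. Suppose that $Z$ has an open subset $Z'$ with smooth
boundary such that
\begin{itemize}
\item[i)] $C_\Phi\subset Z'$,
\item[ii)] the restriction of $\Phi$ to the closure $\overline{Z'}$ is proper,
\item[iii)] $Z'$ is a weak deformation retract of $Z$ along the fibers of $\Phi$,
\item[iv)] every fiber of $\Phi$ meets $\partial Z'$ transversally.
\end{itemize}
Put $\Om{\bullet}=\Omega_Z^\bullet/\Phi^*\Omega^1_S\wedge\Omega_Z^{\bullet-1}$.
Then $\R^k\Phi_*(\Om{\bullet},d)$ is a coherent $\cO_S$-module for every $k$.
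\end{main}

For proper $\Phi$, this is usually deduced from Grauert's direct image theorem.
The case of an isolated singularity goes back to Brieskorn \cite{Br} and Greuel
\cite{Gre}. For the general case, Saito constructs an atlas of complete
intersection charts, a Koszul--De Rham algebra on each chart, and compatible
liftings of the \v{C}ech coboundary to these algebras. He then applies the
finiteness lemma of Forster and Knorr \cite{FK} to the lifted complex, and
Grauert's theorem to certain error terms supported on $C_\Phi$.

Results of this type can also be derived from the finiteness theorems of
Kiehl--Verdier \cite{KV} and Houzel \cite{Ho} on nuclear quasi-isomorphisms.
This is the method of Buchweitz--Greuel \cite{BG}, van Straten \cite{vS} and
Garay \cite{Ga}, and, for $\mathcal D$-modules, of Houzel--Schapira \cite{HS}
and Schapira--Schneiders \cite{SS}. The main work then lies in the finiteness
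theorem, which requires a theory of topological modules over a topological
algebra and builds a finite free complex one degree at a time. More recently,
Grauert's theorem has been reproved by Clausen and Scholze \cite{CS} in
condensed mathematics and, for compact manifolds, by Antweiler and Block
\cite{AB} through Fredholm theory over Banach algebras.

Our proof needs none of these theories and no special atlas. We let the
restriction from $Z$ to $Z'$ pass through a \emph{complex} of Hilbert spaces.
Hilbert spaces behave like projective objects in our situation, so the
restriction can be inverted on this complex. The finiteness then comes, in all
degrees at once, from a single spectral projection. There are four steps.

\medskip\noindent
{\bf Step 1.} The restriction from $Z$ to $Z'$ does not change the relative De
Rham cohomology.

\smallskip\noindent
{\bf Step 2.} Operators from a Hilbert space to a space of relative forms can be
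lifted through surjections.

\smallskip\noindent
{\bf Step 3.} The restriction of Step 1 is written as a composite
$K_U\xrightarrow{a}K_W\xrightarrow{b}K_V$ of complexes whose terms are fixed and
whose differentials depend on $s\in S$. The terms of $K_W$ are Hilbert spaces.

\smallskip\noindent
{\bf Step 4.} Lifting $b$ through $ba$, we get $g(s):K_W\to K_U$. The operator
$R(s)=ag(s)$ is compact, and the direct images are the kernel of $1-R$ on the
cohomology sheaves of $K_W$. This kernel is coherent.

\begin{rem}
(i) Most of the ingredients have a history. Step 1 is Fact 1 of \cite{Sa}. The
use of a compact restriction map is due to Cartan and Serre \cite{CaS}.
Lemma \ref{lift} is a special case of Grothendieck's results on nuclear spaces
\cite{Gro}; we prove it directly. Passing to the graph is Oka's device. The
Koszul complex with a parameter is that of Taylor \cite{Ta}, and for its use on
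direct images see Levy \cite{Le} and Eschmeier--Putinar \cite{EP}. Step 4 is a
concrete counterpart of the use of ``identity minus trace class'' in \cite{CS},
and it resembles the slope decompositions of $p$-adic families \cite{Co}. Our
contribution is the direct argument that Steps 3 and 4 make out of these ideas.

(ii) The proof does not use the flatness of $\Phi$, the smoothness of
$\partial Z'$, or iv).

(iii) Besides elementary sheaf theory and functional analysis, the proof uses
the following classical results (see \cite{GR} for the first three):
\begin{itemize}
\item Oka's theorem that $\cO$ is coherent;
\item Theorem B: coherent sheaves on a Stein manifold have no higher cohomology;
\item Cartan's closure theorem: the sections of a coherent subsheaf of a locally
free sheaf are closed under locally uniform convergence;
\item the Riesz theory of compact operators \cite[III.6]{Ka}, recalled in \S5 B).
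\end{itemize}
\end{rem}

\noindent
{\it Notation.} Manifolds are Hausdorff and second countable. We put
$N=\dim Z$ and $l=\dim S$. For $Q\subset S$ open, we put $Z_Q=\Phi^{-1}(Q)$ and
$Z'_Q=Z'\cap Z_Q$. An \emph{operator} is a continuous linear map. For a
Fr\'echet space $X$, we denote by $\cO(Q,X)$ the Fr\'echet space of holomorphic
maps $Q\to X$, with the topology of compact convergence.

\section{Step 1: Restriction from $Z$ to $Z'$}

Condition iii) says that the inclusion $Z'\subset Z$ has a homotopy inverse,
where the inverse and the homotopies commute with $\Phi$. (A weaker reading
would also do; see Remark \ref{weak}.)

\begin{fact}\label{top}
For every open $Q\subset S$, the restriction
$\HH^k(Z_Q,\Om{\bullet})\to\HH^k(Z'_Q,\Om{\bullet})$ is bijective for all $k$.
\end{fact}

\begin{proof}
By the five lemma, it is enough to prove the same statement for the sheaf
$\Phi^{-1}\cO_S$ and for the cone of $\Phi^{-1}\cO_S\to\Om{\bullet}$.

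The cone is exact off the closed set $C_\Phi$, by the Poincar\'e lemma with
parameters. By i), its hypercohomology on $Z_Q$ and on $Z'_Q$ is in both cases
that of its restriction to $C_\Phi\cap Z_Q$.

For topological spaces $\varphi:X\to Q$ over $Q$, the groups
$H^k(X,\varphi^{-1}\cO_Q)$ form a contravariant functor. It turns the projection
$X\times[0,1]\to X$ into an isomorphism \cite[\S2.7]{KS}. Hence it takes equal
values on maps that are homotopic over $Q$. By iii), it turns
$Z'_Q\subset Z_Q$ into an isomorphism.
\end{proof}

\begin{rem}\label{weak}
Fact \ref{top}, and with it the Main Theorem, remains true if iii) is only taken
to mean that each inclusion of fibers $Z'_t\subset Z_t$ is a homotopy
equivalence. To see this, put $n=N-l$, $X=Z_Q\setminus C_\Phi$,
$\varphi=\Phi|_X$, and let $M=Z_Q\setminus Z'$, a closed subset of $X$.
Poincar\'e--Lefschetz duality and excision give
$H^j_c(M_t,\C)\simeq H_{2n-j}(Z_t,Z'_t;\C)=0$. Hence $\R\varphi_!\C_M=0$. As
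$\varphi$ is a submersion, $\varphi^{-1}[2n]$ is right adjoint to $\R\varphi_!$
(Verdier duality, \cite[Ch.~III]{KS}). So the cohomology with supports in $M$ is
\[
\HH^k_M(Z_Q,\Om{\bullet})=H^k_M(X,\varphi^{-1}\cO_Q)
=\mathrm{Hom}(\R\varphi_!\C_M,\cO_Q[k-2n])=0 .
\]
\end{rem}

\section{Step 2: Square integrable forms and liftings}

Fix a Hermitian metric on $Z$.

\begin{defn}
For an open set $W\Subset Z$, let $A^p(W)$ be the Hilbert space of square
integrable holomorphic $p$-forms on $W$, and let $B^p(W)$ be its image in
$\Om{p}(W)$. The kernel of $A^p(W)\to B^p(W)$ is closed by the closure theorem.
So $B^p(W)$, with the quotient norm, is a separable Hilbert space.
\end{defn}

Restriction to a smaller open set and multiplication by a bounded holomorphic
function are operators on these spaces. If $W'\Subset W$, then
$d:B^p(W)\to B^{p+1}(W')$ is an operator by Cauchy's inequalities, and
\begin{equation}\label{HS}
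\text{the restriction } r:B^p(W)\to B^p(W') \text{ is Hilbert--Schmidt.}
\end{equation}
Indeed, an orthonormal basis of $B^p(W)$ lifts to an orthonormal sequence
$(\omega_n)$ in $A^p(W)$. Evaluation at $z$ is an operator on $A^p(W)$ whose norm
is bounded for $z\in W'$. By Bessel's inequality, $\sum_n|\omega_n(z)|^2$ is
bounded on $W'$, and we integrate over $W'$.

Call an open set $U\subset Z$ \emph{small} if it is Stein and lies in a
coordinate chart. Finite intersections of small sets are small. For small $U$,
the map $\Omega^p_Z(U)\to\Om{p}(U)$ is onto by Theorem B. Therefore
\[
\Om{p}(U)=\varprojlim_{W\Subset U}B^p(W),
\]
and this makes $\Om{p}(U)$ a Fr\'echet space. The surjection just mentioned, the
restrictions, the differential $d$ and multiplication by holomorphic functions
are all continuous.

\begin{lem}\label{lift}
Let $\pi:X\to Y$ be a surjective operator of Fr\'echet spaces, and let $Q$ be a
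polydisc.

{\rm 1)} The induced map $\cO(Q,X)\to\cO(Q,Y)$ is surjective.

{\rm 2)} Suppose that $Y$ is a closed subspace of a countable product of spaces
of the form $\cO(Q,\Om{p}(U))$ with $U$ small. Then, for every operator
$u:H\to Y$ from a separable Hilbert space, there is an operator
$\tilde u:H\to X$ with $\pi\tilde u=u$.
\end{lem}

\begin{proof}
Let $|\cdot|_1\le|\cdot|_2\le\cdots$ be seminorms defining the topology of $X$.
The quotient seminorms on $Y$, denoted by the same symbols, are continuous by
the open mapping theorem. Given weights $0<w_1(n)\le w_2(n)\le\cdots$, we claim:
\begin{itemize}
\item[$(*)$] a sequence $(y_n)$ in $Y$ with $\sum_n w_k(n)|y_n|_k^2<\infty$ for
all $k$ lifts to a sequence $(x_n)$ in $X$ with the same property.
\end{itemize}
Choose $n_1<n_2<\cdots$ with $\sum_{n\ge n_k}w_k(n)|y_n|_k^2\le 2^{-k}$. Lift
$y_n$ arbitrarily for $n<n_1$. For $n_k\le n<n_{k+1}$, choose a lift with
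$w_k(n)|x_n|_k^2\le w_k(n)|y_n|_k^2+2^{-n}$. Then for every $j$ we have
$\sum_{n\ge n_j}w_j(n)|x_n|_j^2\le\sum_{k\ge j}2^{-k}+\sum_n2^{-n}<\infty$.
This proves $(*)$.

1) We may take $Q$ to be the unit polydisc. Apply $(*)$ to the Taylor
coefficients $y_\alpha$ of an element of $\cO(Q,Y)$, with
$w_k(\alpha)=(1-2^{-k})^{2|\alpha|}$.

2) Let $(e_n)$ be an orthonormal basis of $H$. We first show that
$\sum_n|ue_n|^2<\infty$ for every continuous seminorm $|\cdot|$ on $Y$. It is
enough to treat one factor $\cO(Q,\Om{p}(U))$ and the seminorms
\[
|f|^2=\int_{Q'}\|f(s)\|^2_{B^p(W')}\qquad(Q'\Subset Q,\ W'\Subset U),
\]
which define its topology by the mean value inequality. Choose
$W'\Subset W\Subset U$. Since $u$ is continuous, the operators
$u(s):H\to B^p(W)$, $e\mapsto(ue)(s)|_W$, have norm at most a constant $c$ for
$s\in Q'$. By \eqref{HS},
\[
\sum_n|ue_n|^2=\int_{Q'}\|r\,u(s)\|^2_{\mathrm{HS}}
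\le \mathrm{vol}(Q')\,c^2\,\|r\|_{\mathrm{HS}}^2<\infty .
\]
Now $(*)$, with all weights $1$, gives lifts $x_n$ of $ue_n$ with
$\sum_n|x_n|_k^2<\infty$ for all $k$. Put
$\tilde u(\sum c_ne_n)=\sum c_nx_n$. This is an operator by the Cauchy--Schwarz
inequality.
\end{proof}

\section{Step 3: Koszul complex of the graph}

Fix $t\in S$. It suffices to prove coherence near $t$. So we replace $S$ by a
coordinate neighborhood of $t$, with coordinates $s=(s_1,\dots,s_l)$, and write
$\Phi=(\Phi_1,\dots,\Phi_l)$. Multiplication by $\Phi_i$ commutes with $d$ on
$\Om{\bullet}$.

\medskip\noindent
{\bf A) One small open set.}
Let $\Lambda=\bigoplus_j\Lambda^j$ be the exterior algebra over $\C$ on
$\xi_1,\dots,\xi_l$, and put
\[
\partial(s)=\sum_{i=1}^l(s_i-\Phi_i)\,\frac{\partial}{\partial\xi_i}.
\]

\begin{lem}\label{graph}
Let $U$ be small, let $Q\subset S$ be a polydisc, and put
$M=\cO(Q,\Om{p}(U))$. There is an exact sequence of $\cO(Q)$-modules
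\[
0\to\Lambda^l\otimes M\xrightarrow{\partial}\cdots\xrightarrow{\partial}
\Lambda^1\otimes M\xrightarrow{\partial}M\xrightarrow{\varepsilon}
\Om{p}(U\cap Z_Q)\to0 ,
\]
where $\varepsilon$ commutes with $d$ and with shrinking $U$ and $Q$.
\end{lem}

\begin{proof}
Let $\cF$ be the analytic pull-back of $\Om{p}$ to $U\times Q$. On $U$, the
definition of $\Om{p}$ is a presentation $\cO^\mu\to\cO^\nu\to\Om{p}\to0$. By
Theorem B, the sequence $\cO(U)^\mu\to\cO(U)^\nu\to\Om{p}(U)\to0$ is exact. In
particular, its first map has closed image. Applying Lemma \ref{lift} 1) to both
maps, we see that $M$ is the cokernel of
$\cO(U\times Q)^\mu\to\cO(U\times Q)^\nu$. By Theorem B on $U\times Q$, this
means that $M=\cF(U\times Q)$.

Let $\gamma:U\cap Z_Q\to U\times Q$ be the closed embedding
$z\mapsto(z,\Phi(z))$. We claim that $(\Lambda\otimes\cF,\partial)$ is a
resolution of $\gamma_*\Om{p}$. It is the Koszul complex of the functions
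$w_i=s_i-\Phi_i(z)$. Off the graph, one of them is a unit, so the complex is
exact. At a point of the graph, take local coordinates $z$ centered at the
corresponding point of $U$. Then $(z,w)$ are coordinates on $U\times Q$, and the
exact sequences
\[
0\to\C\{z,w_i,\dots,w_l\}\xrightarrow{w_i}\C\{z,w_i,\dots,w_l\}
\to\C\{z,w_{i+1},\dots,w_l\}\to0
\]
split over $\C\{z\}$. So they stay exact when tensored over $\C\{z\}$ with the
stalk of $\Om{p}$. Thus $w_1,\dots,w_l$ is a regular sequence on the stalk of
$\cF$, and the quotient is the stalk of $\Om{p}$. This proves the claim. Taking
sections over $U\times Q$ and using Theorem B, we get the exact sequence.

The map $\varepsilon$ sends the class of a form $\omega(z,s)$ to the class of
$\omega(z,\Phi(z))$. It clearly commutes with restrictions. It commutes with $d$
by the chain rule, because $d\Phi_i=0$ in $\Om{1}$.
\end{proof}

\noindent
{\bf B) Three coverings.}
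Fix a polydisc $P\Subset S$ centered at $t$. By ii), the set
$\overline{Z'}\cap\Phi^{-1}(\overline P)$ is compact. Hence we can choose
\begin{itemize}
\item countably many coordinate balls $U_1,U_2,\dots$ whose union is $Z$;
\item an integer $m$ and balls
$U_i\Supset W_i^0\Supset W_i^1\Supset\cdots\Supset W_i^N$ $(1\le i\le m)$ such
that $W_1^N,\dots,W_m^N$ cover $Z'_P$;
\item countably many coordinate balls $V_j$ whose union is $Z'_P$, each
contained in some $W^N_{i(j)}$.
\end{itemize}
Write $U_I=\bigcap_{i\in I}U_i$, and similarly $W^p_I$ and $V_J$. Let
$C_U$, $C_W$, $C_V$ be the total complexes of the alternating \v{C}ech--De Rham
double complexes whose terms of bidegree $(p,q)$ are, respectively,
\[
\prod_{\#I=q+1}\Om{p}(U_I),\qquad
\prod_{\substack{I\subset\{1,\dots,m\}\\ \#I=q+1}}B^p(W_I^p),\qquad
\prod_{\#J=q+1}\Om{p}(V_J).
\]
We denote each total differential by $D$. It is continuous on $C_W$ as well,
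because $W_I^{p+1}\Subset W_I^p$. Thus $C_U$ and $C_V$ are complexes of
Fr\'echet spaces, and $C_W$ is a complex of Hilbert spaces of finite length.
Restriction, together with the refinement $j\mapsto i(j)$, gives continuous
chain maps $a:C_U\to C_W$ and $b:C_W\to C_V$. They commute with multiplication
by the $\Phi_i$.

\begin{defn}
For $*=U,W,V$, put $K_*=\Lambda\otimes C_*$, where $\deg\xi_i=-1$ and $D$
anticommutes with the $\xi_i$. For $s\in P$, put
\[
\delta(s)=D+\partial(s).
\]
This is an operator of degree $1$ on $K_*$ with $\delta(s)^2=0$, and it is an
affine function of $s$. Let $\cK_*$ be the complex of $\cO_P$-modules
$Q\mapsto\cO(Q,K_*)$, with $(\delta f)(s)=\delta(s)f(s)$.
\end{defn}

The maps $a$ and $b$ extend to $K_U\xrightarrow{a}K_W\xrightarrow{b}K_V$ and
commute with every $\delta(s)$.

\begin{fact}\label{model}
{\rm 1)} The cohomology sheaf $\cH^k(\cK_U)$ is isomorphic to
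$\R^k\Phi_*(\Om{\bullet})|_P$ as an $\cO_P$-module.

{\rm 2)} For every polydisc $Q\subset P$, the map $ba:\cK_U(Q)\to\cK_V(Q)$ is a
quasi-isomorphism. In particular, $ba$ is bijective on cohomology sheaves.
\end{fact}

\begin{proof}
Apply Lemma \ref{graph} to each $U_I$. It shows that $\varepsilon$, extended by
zero on the terms containing some $\xi_i$, is a quasi-isomorphism from
$\cK_U(Q)$ to the \v{C}ech--De Rham complex of the covering $(U_i\cap Z_Q)$ of
$Z_Q$. The sets $U_I\cap Z_Q$ are Stein, being closed submanifolds of
$U_I\times Q$. By Theorem B and Leray's theorem,
$H^k(\cK_U(Q))\simeq\HH^k(Z_Q,\Om{\bullet})$. This isomorphism is
$\cO(Q)$-linear and compatible with shrinking $Q$, which gives 1).

In the same way, $H^k(\cK_V(Q))\simeq\HH^k(Z'_Q,\Om{\bullet})$, and $ba$
corresponds to the restriction from $Z_Q$ to $Z'_Q$. So 2) follows from
Fact \ref{top}.
\end{proof}

\section{Step 4: The compact operator}

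\noindent
{\bf A) Inverting the restriction.}
By a \emph{family} from a Hilbert space $H$ to a Fr\'echet space $X$ we mean an
operator $u:H\to\cO(P,X)$. We write $u(s)e=(ue)(s)$. A family acts
$\cO_P$-linearly on the sheaves of holomorphic maps, by $(uf)(s)=u(s)f(s)$. Since
$\delta(s)$ is affine in $s$, composing a family with $\delta$ on either side
gives a family.

\begin{lem}\label{inverse}
There are families $g:K_W^k\to K_U^k$ and $h:K_W^k\to K_V^{k-1}$
$(k\in\mathbb Z)$ with
\[
\delta g=g\delta\qquad\text{and}\qquad bag-b=\delta h+h\delta .
\]
\end{lem}

\begin{proof}
Consider the cone of $ba$, that is, $T^k=K_U^k\oplus K_V^{k-1}$ with the
differential $\Delta(x,y)=(\delta x,\,bax-\delta y)$. The complex $\cO(P,T)$ is
exact by Fact \ref{model} 2). The constant family $v=(0,b):K_W^k\to T^{k+1}$
satisfies $\Delta v=-v\delta$. For $u^k=(g,h):K_W^k\to T^k$, the two required
equations read
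\begin{equation}\label{eq}
\Delta u^k=u^{k+1}\delta+v .
\end{equation}
For large $k$ we have $K_W^k=0$ and take $u^k=0$. Suppose that \eqref{eq} has
been solved in all degrees greater than $k$. Then
\[
\Delta(u^{k+1}\delta+v)=(u^{k+2}\delta+v)\delta-v\delta=0 .
\]
So $u^{k+1}\delta+v$ is an operator from the Hilbert space $K_W^k$ to the closed
subspace $Y$ of cocycles in $\cO(P,T^{k+1})$. By exactness,
$\Delta:\cO(P,T^k)\to Y$ is surjective. Lemma \ref{lift} 2) now provides $u^k$.
\end{proof}

Put $R=ag$, an endomorphism of the complex $\cK_W$. On cohomology sheaves, Lemma
\ref{inverse} gives $bag=b$, hence $(ba)(ga)=ba$. Since $ba$ is bijective there,
$ga$ is the identity of $\cH^k(\cK_U)$. It follows that $a$ is injective on
$\cH^k(\cK_U)$ and that $R$ fixes its image. Conversely, a germ $x$ of
$\cH^k(\cK_W)$ fixed by $R$ is the image of $gx$. With Fact \ref{model} 1), we
obtain
\begin{equation}\label{fixed}
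\R^k\Phi_*(\Om{\bullet})|_P\ \simeq\
\ker\bigl(1-R:\cH^k(\cK_W)\to\cH^k(\cK_W)\bigr).
\end{equation}

\medskip\noindent
{\bf B) The spectral projection.}
Regard $R(s)$ as an operator on the Hilbert space $K_W=\bigoplus_kK_W^k$. It is
locally bounded in $s$, and $R(s)e$ is holomorphic for each $e$. By Cauchy's
formula, it is holomorphic for the operator norm. Moreover, $R(s)$ is compact.
Indeed, each of the finitely many components of $a$ factors through a
restriction $B^p(W)\to B^p(W^p_I)$ with $W_I^p\Subset W\Subset U_I$, and this
restriction is compact by \eqref{HS}.

Recall the Riesz theory of a compact operator. Its spectrum is discrete away
from $0$. Take a closed disc which does not contain $0$ and whose boundary avoids
the spectrum. Integrating the resolvent over the boundary gives a projection of
finite rank. On the kernel of this projection, the operator has no spectrum in
the disc.

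Choose $0<\rho<1$ so that the circle $|\lambda-1|=\rho$ avoids the spectrum of
$R(t)$. For $s$ near $t$ it also avoids the spectrum of $R(s)$, and
\[
\Pi(s)=\frac1{2\pi i}\int_{|\lambda-1|=\rho}(\lambda-R(s))^{-1}\,d\lambda
\]
is a projection of finite rank, holomorphic in $s$. It preserves the degree and
commutes with $R(s)$ and with $\delta(s)$. Hence, near $t$, we have a
decomposition into $R$-stable subcomplexes
\[
\cK_W=\cL\oplus\cN,\qquad \cL=\operatorname{im}\Pi,\quad\cN=\ker\Pi .
\]

\emph{The map $1-R$ is an automorphism of $\cN$.} Indeed, the operator
$1-R(s)(1-\Pi(s))$ is the identity on the image of $\Pi(s)$, and equals the
invertible operator $1-R(s)$ on its kernel. So it is invertible. Its inverse is
holomorphic in $s$ and inverts $1-R$ on $\cN$.

\emph{The terms of $\cL$ are free of finite rank near $t$.} Indeed, put
\[
J(s)=\Pi(s)\Pi(t)+(1-\Pi(s))(1-\Pi(t)).
\]
Then $J(t)=1$ and $\Pi(s)J(s)=J(s)\Pi(t)$. So $J$ is invertible near $t$, and it
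maps $\cO_S\otimes_\C\Pi(t)K_W^k$ isomorphically onto $\cL^k$.

By \eqref{fixed} and the first assertion, we have near $t$
\[
\R^k\Phi_*(\Om{\bullet})\ \simeq\
\ker\bigl(1-R:\cH^k(\cL)\to\cH^k(\cL)\bigr).
\]
By the second assertion and Oka's theorem, $\cH^k(\cL)$ is coherent. Hence so is
the kernel of its $\cO_S$-linear endomorphism $1-R$. As $t$ was arbitrary, the
Main Theorem is proved. \qed

\end{document}
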